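\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\sc Proof.}}{\qed\par\medskip}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\bfI}{\mathbf I}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfR}{\mathbf R}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\sfh}{\mathsf h}
\newcommand{\sfM}{\mathsf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Oint}{\cO_\infty^{\mathrm{int}}}
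\newcommand{\Uhg}{U_\hbar\g}
\newcommand{\fml}{[\![\hbar]\!]}
\newcommand{\ts}{\widetilde s}
\newcommand{\ten}{\otimes}
\newcommand{\Mns}{\operatorname{Mns}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\title[A direct proof of the monodromy theorem]
{A direct proof of the monodromy theorem for the Casimir connection
of a Kac--Moody algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a Kac--Moody algebra with symmetrisable Cartan matrix. Appel and
Toledano Laredo proved that the monodromy of the Casimir connection on an
integrable category $\cO$ module $V$ is given by the quantum Weyl group of
$\Uhg$. We give a short proof of this theorem, and of its refinement to a
canonical equivalence of braided Coxeter categories. The Chevalley generators
of $\Uhg$ are defined directly on $V\fml$, by parallel transport from the walls
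of the Weyl chamber. The relations between different generators then hold
because $\alpha_i-\alpha_j$ is not a root. The proof does not use
Etingof--Kazhdan quantisation, PROPs, or the rigidity of Coxeter structures.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\g$ be a symmetrisable Kac--Moody algebra over $\IC$, with Cartan
subalgebra $\h$, roots $\Sigma$, positive roots $\Sigma_+$ and Weyl group $W$.
To an integrable $\g$--module $V$ in category $\cO$ one attaches the normally
ordered Casimir connection
\begin{equation}\label{eq:casimir}
\nabla=d-\sfh\sum_{\alpha\in\Sigma_+}\frac{d\alpha}{\alpha}\,\cK_\alpha,
\qquad\qquad
\cK_\alpha=\sum_a x_{-\alpha}^{a}\,x_\alpha^{a}.
\end{equation}
Here $\sfh$ is a parameter, and $\{x_{\pm\alpha}^{a}\}$ are dual bases of the
root spaces $\g_{\pm\alpha}$. This flat connection is due to De Concini
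(unpublished), Millson--Toledano Laredo \cite{MTL,TL1} and
Felder--Markov--Tarasov--Varchenko \cite{FMTV}. It is $W$--equivariant up to
$\h$--valued terms. Once corrected by elements of $\exp(\h)$, its monodromy
gives an action of the braid group $B_W$ on $V\fml$, where
$\hbar=2\pi\iota\sfh$ and $\iota=\sqrt{-1}$.

De Concini and Toledano Laredo conjectured that, for $\g$ semisimple, this
action is that of the quantum Weyl group of $\Uhg$. Toledano Laredo proved the
conjecture \cite{TL1,TL2,TL3}, and Appel and Toledano Laredo extended it to all
symmetrisable Kac--Moody algebras \cite{ATL}.

\subsection{}\label{ss:intro-thm}

The purpose of this paper is to give a short proof of their theorem, in the
following form.

\begin{theorem}
Let $V$ be an integrable $\g$--module in category $\cO$ or, more generally, in
category $\cO_\infty$. There is a canonical action of $\Uhg$ on $V\fml$,
natural in $V$ and deforming that of $\g$, whose quantum Weyl group operators
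are equal to the $W$--equivariant monodromy operators of $\nabla$. Every
quantum deformation of $V$ is isomorphic to this one.
\end{theorem}

As in \cite{ATL}, the word \emph{canonical} refers to an equivalence between
the classical and quantum categories of integrable modules which involves no
auxiliary choices. We show that our equivalence is one of braided tensor
categories (Theorem \ref{ss:main}), and of braided Coxeter categories (Theorem
\ref{ss:cox-thm}). This recovers the categorical form of the theorem
\cite[Thm.~22.1\,(1)--(3)]{ATL}.\footnote{That statement is phrased in terms of
integrable Drinfeld--Yetter modules. By their definition
\cite[\S\S18.11, 22.8]{ATL}, these are the integrable modules in category
$\cO_\infty$. Part (4) of \cite[Thm.~22.1]{ATL} describes the construction used
there, and has no counterpart here. We do not compare the two equivalences.}

\subsection{}

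The proof in \cite{ATL} is indirect. The monodromy of the joint KZ--Casimir
system, and the $R$--matrix and quantum Weyl group of $\Uhg$, are each encoded
in a braided Coxeter category \cite{ATL2}. The second structure is moved to
$\g$--modules by a relative version \cite{ATL1} of Etingof--Kazhdan
quantisation \cite{EK}. Both are then lifted to a PROP, where a cohomological
uniqueness theorem \cite{ATL3} identifies them.

\subsection{}

We construct the action of $\Uhg$ instead. Near the wall $\alpha_i=0$, the
connection $\nabla$ is asymptotic to the Casimir connection of the subalgebra
$\s_i\cong\mathfrak{sl}_2$ attached to $\alpha_i$. In rank one, a computation
with $2\times2$ matrices produces operators $E,F$ which satisfy the relations
of $U_\hbar\s_i$, and whose quantum Weyl group operator is the local monodromy.
We define $E_i,F_i$ by transporting $E,F$ from the wall to the base point. The
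monodromy is then given by the quantum Weyl group operators by construction.

What remains is to prove that $[E_i,F_j]=0$ for $i\neq j$, and the quantum
Serre relations. For this we use the twist $J$ which Toledano Laredo obtained
from the dynamical KZ equation \cite{TL3}. Its behaviour at the walls shows
that all the $E_i,F_i$ are skew--primitive for one and the same coproduct
$J^{-1}\Delta(\cdot)J$. The leading term in $\hbar$ of a relation which failed
would therefore be a non--zero primitive operator, whose weight is neither zero
nor a root. Commuting it with the Casimir tensor shows that no such operator
exists.

\subsection{}

The twist $J$ is due to Toledano Laredo \cite{TL3}. So are the three properties
we need, the third in the form of his centraliser property, and the idea of
treating three points by a common rescaling. They are adapted to Kac--Moody
algebras in \cite[\S13]{ATL}. We reprove them from scratch. By keeping the
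variable on the imaginary axis, we replace the analysis of Stokes phenomena by
a single integration by parts. This device is borrowed from the theory of wave
operators \cite[Ch.~X]{Kato}.

Actions of a quantum group on classical representations were constructed in
type $\mathsf A$ by Appel--Gautam \cite{AG} and, from Stokes matrices, by Xu
\cite{Xu}. For $\g$ semisimple, Toledano Laredo and Xu identified the
$R$--matrix with a Stokes matrix \cite{TLX}, and Boalch proved the
semiclassical analogue of the monodromy theorem \cite{Bo}. Two further ideas
used below are standard: a fibre functor on the Temperley--Lieb category is
determined by a bilinear form (see \cite{EO}), and relations can be checked by
showing that they are skew--primitive (compare \cite{EK}). As far as we know,
the definition of the generators at the walls and the resulting proof of the
monodromy theorem are new.

\subsection{Outline of the paper}

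Section \ref{s:km} fixes notation and lists the standard facts we use. Section
\ref{s:casimir} computes the monodromy of $\nabla$ around a wall. Section
\ref{s:ode} contains the estimates, which are applied to the twist $J$ in
Section \ref{s:twist}. Section \ref{s:rank1} treats rank one, and Theorem
\ref{ss:intro-thm} is proved in Section \ref{s:proof}. The equivalence of
braided Coxeter categories is deduced in Section \ref{s:cox}.

\section{Kac--Moody algebras and quantum groups}\label{s:km}

\subsection{Notation}

Let $(a_{ij})_{i,j\in\bfI}$ be a generalised Cartan matrix, and $d_i$ positive
integers such that $(d_ia_{ij})$ is symmetric. Let $\g$ be the Kac--Moody
algebra attached to a realisation $\h$, not necessarily minimal, with
generators $e_i,f_i$ and coroots $h_i$ \cite{Kac}. Fix a non--degenerate
invariant symmetric form $(\cdot,\cdot)$, and let $t_\gamma\in\h$ be dual to
$\gamma\in\h^*$. The form is normalised by $t_i:=t_{\alpha_i}=d_ih_i$. Set
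\[
\s_i=\langle e_i,h_i,f_i\rangle,\qquad
\cK_i=\cK_{\alpha_i}=d_if_ie_i,\qquad
\ts_i=\exp(e_i)\exp(-f_i)\exp(e_i).
\]
Then
\begin{equation}\label{eq:sK}
\ts_i^{\,\pm1}\cK_i\,\ts_i^{\,\mp1}=\cK_i+t_i
\aand
\ts_i^{\,\pm1}\cK_\alpha\,\ts_i^{\,\mp1}=\cK_{s_i\alpha}
\quad(\alpha\neq\alpha_i).
\end{equation}

Let $\Omega_0\in\h\ten\h$ and $\Omega_\alpha\in\g_\alpha\ten\g_{-\alpha}$ be
the canonical elements of the form, and
$\Omega=\Omega_0+\sum_{\alpha\in\Sigma}\Omega_\alpha$. We write $x^{(k)}$ for
$x$ acting on the $k$th factor of a tensor product. Thus
\begin{equation}\label{eq:DK}
\Delta(\cK_\alpha)=\cK_\alpha^{(1)}+\cK_\alpha^{(2)}+\Omega_\alpha+\Omega_{-\alpha}.
\end{equation}

\subsection{Natural endomorphisms}\label{ss:natural}

Let $\Oint$ be the category of $\g$--modules such that $\h$ acts
diagonalisably, each $f_i$ acts locally nilpotently, and each vector is killed
by all sufficiently long monomials in the $e_i$. It contains the integrable
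modules of category $\cO$, and is closed under tensor products. Its objects are
the direct sums of the irreducible modules $L(\lambda)$ with dominant integral
highest weight \cite[Thm.~10.7]{Kac}. We denote by $v_\lambda$ a highest weight
vector of $L(\lambda)$. The tensor $\Omega$ acts on $V\ten V'$ for
$V,V'\in\Oint$, and commutes with $\g$ \cite[Lemma 2.4]{Kac}.

Let $\cU_n$ be the algebra of linear endomorphisms of $V_1\ten\cdots\ten V_n$
which are natural in $V_1,\dots,V_n\in\Oint$. To give an element of $\cU_n$ is
to give an endomorphism of each $L(\lambda_1)\ten\cdots\ten L(\lambda_n)$.
Define $\Delta:\cU_1\to\cU_2$ by $\Delta(X)_{V,V'}=X_{V\ten V'}$. For
$X\in\cU_2$, define $X_{12,3},X_{1,23}\in\cU_3$ in the same way.

By definition, an element $X\in\cU_1\fml$ commutes with every $\g$--linear map
$V\fml\to V'\fml$. In particular, \emph{$\Delta(X)$ commutes with $\Omega$ and
with the flip}.

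\subsection{The quantum group}\label{ss:qg}

Set $q=e^{\hbar/2}$, $q_i=q^{d_i}$ and $K_i=q_i^{h_i}$. The
$\IC\fml$--algebra $\Uhg$ is topologically generated by the abelian Lie algebra
$\h$ and elements $E_i,F_i$ of weights $\alpha_i,-\alpha_i$. The relations are
\begin{equation}\label{eq:rels}
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},
\qquad
\sum_{r+s=1-a_{ij}}(-1)^rX_i^{[r]}X_jX_i^{[s]}=0\quad(i\neq j,\ X=E,F),
\end{equation}
where $X_i^{[r]}=X_i^r/[r]_{q_i}!$. One has $\Uhg/\hbar\Uhg=U\g$
\cite[Thm.~9.11]{Kac}. The coproduct $\Delta_\hbar$ makes $\h$ primitive, and
\begin{equation}\label{eq:coprod}
\Delta_\hbar(E_i)=E_i\ten K_i+1\ten E_i,\qquad
\Delta_\hbar(F_i)=F_i\ten1+K_i^{-1}\ten F_i.
\end{equation}
We use the following standard facts.

\begin{itemize}
\item[(Q1)] For $i\neq j$, let $Z$ be the left--hand side of one of the
relations \eqref{eq:rels}. Then \eqref{eq:coprod} and the weights of the
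generators alone imply that $\Delta_\hbar(Z)=Z\ten K'+K''\ten Z$, for monomials
$K',K''$ in $K_i^{\pm1},K_j^{\pm1}$. This is immediate for $[E_i,F_j]$. For the
Serre elements it is a $q$--binomial identity (\cite[Lemma 4.10]{Ja},
\cite[Lemma A.1]{AS}).

\item[(Q2)] The quantum Weyl group operator $T_i$, Lusztig's $T''_{i,+1}$, acts
on integrable modules and depends only on the action of $E_i,F_i,h_i$. If
$E_i\eta=0$ and $h_i\eta=m\eta$, then \cite[Prop.~5.2.2]{Lu}
\[
T_i\,F_i^{[j]}\eta=(-1)^{m-j}q_i^{(j+1)(m-j)}F_i^{[m-j]}\eta
\qquad(0\leq j\leq m).
\]
The $T_i$ satisfy the braid relations of $B_W$ \cite[Thm.~39.4.3]{Lu}.

\item[(Q3)] The $R$--matrix $\bfR$ \cite{Dr1} is equal to $1$ mod $\hbar$, and
satisfies $\bfR\Delta_\hbar=\Delta_\hbar^{\mathrm{op}}\bfR$ and
$(\Delta_\hbar\ten1)\bfR=\bfR_{13}\bfR_{23}$. It acts by $q^{(\lambda,\nu)}$ on
the tensor product of highest weight vectors of weights $\lambda,\nu$.
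\end{itemize}

\subsection{Deformations}\label{ss:def}

Let $\cD$ (resp.\ $\cQ$) be the category of modules $\cV$ over $U\g\fml$
(resp.\ $\Uhg$) which are topologically free over $\IC\fml$, and such that
every $\cV/\hbar^n\cV$ satisfies the three conditions defining $\Oint$. In the
second case, $E_i,F_i$ replace $e_i,f_i$. A \emph{quantum deformation} of
$V\in\Oint$ is an object $\cV\in\cQ$ with $\cV/\hbar\cV\cong V$.

\begin{lemma}
Two objects of $\cQ$, or of $\cD$, which are isomorphic modulo $\hbar$ are
isomorphic.
\end{lemma}

\begin{pf}
Let $V$ be their common reduction. Lifting weight vectors identifies both with
$V\fml$ as $\h$--modules. Suppose that the two actions $\rho,\rho'$ agree
modulo $\hbar^n$, where $n\geq1$. Then
$\rho'-\rho=\hbar^nc+O(\hbar^{n+1})$ for a derivation
$c:U\g\to\operatorname{End}(V)$ which vanishes on $\h$.

The formula $x(v,v')=(xv+c(x)v',xv')$ defines an extension of $V$ by $V$. It is
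$\h$--diagonalisable, and the other two conditions are stable under extensions.
It therefore lies in $\Oint$, and splits. This means that $c(x)=[\phi,x]$ for
some $\phi$ commuting with $\h$. After conjugating $\rho$ by $1+\hbar^n\phi$,
the actions agree modulo $\hbar^{n+1}$. The product of these conjugations
converges.
\end{pf}

The category $\cD$ is a braided tensor category, with commutativity constraint
given by $e^{\hbar\Omega/2}$ and associator $\Phi=G_1^{-1}G_0$ \cite{Dr2}. Here
$G_0,G_1$ are the solutions on $0<y<1$ of the KZ equation
\begin{equation}\label{eq:KZ}
\frac{dG}{dy}=\sfh\Bigl(\frac{\Omega^{12}}{y}+\frac{\Omega^{23}}{y-1}\Bigr)G
\end{equation}
with $G_0\sim y^{\sfh\Omega^{12}}$ at $y=0$ and
$G_1\sim(1-y)^{\sfh\Omega^{23}}$ at $y=1$.

\subsection{Analytic convention}

All differential equations below are solved on a weight space of a tensor
product of modules $L(\lambda)$. Such a space is finite--dimensional, and only
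finitely many $\cK_\alpha,\Omega_\alpha$ act non--trivially on it. We take
$\sfh$ in a disc around $0$, which depends on the weight space and is shrunk
whenever necessary. The resulting operators are holomorphic in $\sfh$, and
their Taylor series define elements of $\cU_n\fml$.

\section{The Casimir connection}\label{s:casimir}

\subsection{Equivariant monodromy}\label{ss:monodromy}

Fix a base point $\mu$ in the chamber
$\cC=\{x\in\h\mid\alpha_i(x)>0\text{ for all }i\}$. Set $r_i=\alpha_i(\mu)$ and
\[
\mu_i(w)=\mu+\tfrac12(w-r_i)h_i,\qquad w\in\IC.
\]
Then $\alpha_i(\mu_i(w))=w$ and $s_i\mu_i(w)=\mu_i(-w)$. If
$\alpha\in\Sigma_+\setminus\{\alpha_i\}$, the real affine function
$\alpha(\mu_i(w))$ is positive at $w=\pm r_i$. It therefore has no zero in the
disc $|w|\leq r_i$.

The $i$th generator of $B_W$ is represented by the path
$\mu_i(r_ie^{\iota\theta})$, $0\leq\theta\leq\pi$, from $\mu$ to $s_i\mu$. Let
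$P_i$ be the parallel transport of $\nabla$ along it. The \emph{$W$--equivariant
monodromy} of $\nabla$ sends this generator to
\begin{equation}\label{eq:M}
\sfM_i=\ts_i\cdot P_i\cdot\exp(\sfh\,a_it_i),
\end{equation}
where $\mathbf a=(a_i)$ is an arbitrary fixed collection of complex numbers
\cite[\S4.11]{ATL}. We do not assume that the $\sfM_i$ satisfy the braid
relations. This will follow from Theorem \ref{ss:main} and (Q2).

\subsection{Solutions at a wall}\label{ss:wall}

The restriction of $\nabla$ to the disc $|w|\leq r_i$ has a single pole, at
$w=0$, with residue $\sfh\cK_i$. It therefore has a unique fundamental solution
of the form
\[
\Psi_i(w)=H_i(w)\,w^{\sfh\cK_i},
\]
with $H_i$ holomorphic on the disc and $H_i(0)=1$. Set
$\Psi_i=\Psi_i(r_i)\in\cU_1\fml$. This element has weight zero, and is equal to
$1$ mod $\hbar$.

\begin{lemma}
$\Psi_i\cdot\ts_i\,q_i^{e_if_i}\cdot\Psi_i^{-1}
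=\ts_i\cdot P_i\cdot\exp\bigl(\sfh(\pi\iota+\log r_i)t_i\bigr)$.
\end{lemma}

\begin{pf}
The function $H_i$ is the unique holomorphic solution, equal to $1$ at $w=0$, of
\[
dH=\sfh[\cK_i,H]\,d\log w+
\sfh\sum_{\alpha\neq\alpha_i}\cK_\alpha H\,d\log\alpha(\mu_i(w)).
\]
By \eqref{eq:sK}, and since $t_i$ commutes with operators of weight zero,
$\ts_iH_i(-w)\ts_i^{\,-1}$ is another such solution. Hence
$H_i(w)\ts_i=\ts_iH_i(-w)$. Moreover,
\[
P_i=H_i(-r_i)e^{\pi\iota\sfh\cK_i}H_i(r_i)^{-1},\quad
q_i^{e_if_i}=e^{\pi\iota\sfh(\cK_i+t_i)},\quad
r_i^{\sfh\cK_i}\ts_i=\ts_i\,r_i^{\sfh(\cK_i+t_i)}.
\]
Both sides of the stated identity are therefore equal to
$H_i(r_i)\,\ts_i\,e^{\pi\iota\sfh(\cK_i+t_i)}\,r_i^{\sfh t_i}\,H_i(r_i)^{-1}$.
\end{pf}

\section{Regularised holonomy}\label{s:ode}

In this section, we compare at infinity two differential equations with the
same irregular part.

\subsection{Existence}\label{ss:Xi}

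Call a triple $(D;A,B)$ of endomorphisms of a finite--dimensional vector space
\emph{admissible} if $D$ is diagonalisable, the differences of its eigenvalues
are real, and $A-B=[D,Y]$ for some $Y$. In an \emph{admissible family}, $D$ and
$Y$ depend smoothly on a parameter $p$ in a compact interval, the $D(p)$ are
diagonal in a fixed basis, and $A,B$ are constant. We write $D'=dD/dp$.

Let $z$ range over $\iota\IR_{>0}$, with the principal determination of
$\log z$. Let $U_A$ be the solution of
\[
\frac{dU}{dz}=\Bigl(D+\frac{\sfh A}{z}\Bigr)U
\]
of the form $G_A(z)z^{\sfh A}$, with $G_A$ entire and $G_A(0)=1$. The function
$G_A$ depends holomorphically on $\sfh$ and $D$. Define $U_B$ similarly.

\begin{proposition}
For an admissible triple, the limit
\[
\Xi(D;A,B)=\lim_{z\to\iota\infty}U_A(z)^{-1}U_B(z)
\]
exists, is holomorphic in $\sfh$, and is equal to $1$ at $\sfh=0$. In an
admissible family, $\Xi(p)-\Xi(p_0)=O(|p-p_0|^{3/8})$.
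\end{proposition}

\begin{pf}
Subtracting a scalar from $D$ does not change $U_A^{-1}U_B$. We may therefore
assume that the $D(p)$ are self--adjoint for a fixed Hermitian product. Since
$z$ is imaginary, $D$ then does not contribute to the derivative of
$\log\|U_Av\|$, which is at most $\|\sfh A\|/|z|$ in absolute value. For $\sfh$
small it follows that, uniformly in $p$ and $\sfh$,
\begin{equation}\label{eq:growth}
U_A^{\pm1},\,U_B^{\pm1}=O\bigl(|z|^{1/8}+|z|^{-1/8}\bigr).
\end{equation}

Set $\Lambda=U_A^{-1}(1-\sfh Y/z)U_B$. Because $A-B=[D,Y]$, the terms in $1/z$
cancel in its derivative, and
\[
\partial_z\Lambda=z^{-2}\,U_A^{-1}\bigl(\sfh Y+\sfh^2(AY-YB)\bigr)U_B
=O(|z|^{-7/4}).
\]
Thus $\Lambda$ converges uniformly to a limit $\Xi$, and
\begin{equation}\label{eq:rate}
U_A^{-1}U_B=\Xi+O(|z|^{-3/4}).
\end{equation}
Since $U_A=U_B$ when $\sfh=0$, this proves the first assertion.

Next, $U_A^{-1}\partial_pU_A$ tends to $0$ as $z\to0$, and its $z$--derivative
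is $U_A^{-1}D'U_A$. It is therefore $O(|z|^{5/4})$ at infinity, and the same
holds for $B$. Since $U_A^{-1}U_B$ is bounded at infinity,
$\partial_p(U_A^{-1}U_B)=O(|z|^{5/4})$. By \eqref{eq:rate},
\[
\Xi(p)-\Xi(p_0)=O\bigl(|z|^{-3/4}+|z|^{5/4}|p-p_0|\bigr)
\]
for all $|z|\geq1$. Now take $|z|=|p-p_0|^{-1/2}$.
\end{pf}

\subsection{Formal properties}

The following rules hold for admissible triples. They follow from the
definition and the uniqueness of $U_A$.
\begin{itemize}
\item[(R1)] $\Xi(D;A,C)=\Xi(D;A,B)\,\Xi(D;B,C)$.
\item[(R2)] $\Xi(yD;A,B)=y^{\sfh A}\,\Xi(D;A,B)\,y^{-\sfh B}$ for $y>0$.
Indeed, replacing $D$ by $yD$ replaces $U_A(z)$ by $U_A(yz)y^{-\sfh A}$.
\item[(R3)] A linear map which intertwines two triples intertwines the
corresponding operators $\Xi$.
\item[(R4)] If $X$ commutes with $D,A,B$, then $\Xi$ is unchanged when $X$ is
added to $D$, or to both $A$ and $B$.
\end{itemize}

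\subsection{Variation of parameters}\label{ss:iso}

\begin{proposition}
Consider an admissible family such that $[D,B]=0$. Let $\omega,\omega_0$ be
continuous functions of $p$ such that
\[
[\omega,A]=0,\qquad[\omega_0,B]=0=[\omega_0,D]
\aand\omega-\omega_0=[D',Y].
\]
Then $d\Xi/dp=\sfh\,(\omega\,\Xi-\Xi\,\omega_0)$.
\end{proposition}

\begin{pf}
We may again assume that the $D(p)$ are self--adjoint. Since
$[D,\omega]=[D',[D,Y]]=[D',A]$ and $[A,\omega]=0$, the operators
$\partial_z-D-\sfh A/z$ and $\partial_p-zD'-\sfh\omega$ commute. Hence
$U_A^{-1}(\partial_p-zD'-\sfh\omega)U_A$ is independent of $z$. Its limit at
$z=0$ is $-\sfh\omega$, so that
\[
\partial_pU_A=(zD'+\sfh\omega)U_A-\sfh\,U_A\,\omega.
\]
The same holds for $U_B$ and $\omega_0$. For $\Lambda$ as in \ref{ss:Xi}, this
gives
\[
\partial_p\Lambda=\sfh(\omega\Lambda-\Lambda\omega_0)
+U_A^{-1}\Bigl(\sfh\bigl(\omega_0-\omega+[D',Y]\bigr)+O(|z|^{-1})\Bigr)U_B.
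\]
By assumption and \eqref{eq:growth}, the last term is $O(|z|^{-3/4})$,
uniformly in $p$. Integrate in $p$, and let $z\to\iota\infty$.
\end{pf}

\section{The differential twist}\label{s:twist}

\subsection{The Casimir equation}\label{ss:J}

For $x\in\cC$, one has $\Omega-\Omega_0=[x^{(1)},Y]$ with
$Y=\sum_{\alpha\in\Sigma}\Omega_\alpha/\alpha(x)$. On a tensor product of
modules $L(\lambda)$, the eigenvalues of $x^{(1)}$ differ by real numbers.
Following \cite{TL3}, we may therefore set
\[
J(x)=\Xi(x^{(1)};\Omega,\Omega_0)\in\cU_2\fml.
\]
By (R3), this formula remains valid when either factor is itself a tensor
product. Note that $J(x)=1$ mod $\hbar$, and that $J(x)=1$ on any weight space
where $\Omega=\Omega_0$. In particular, it fixes $v_\lambda\ten v_\nu$, and is
the identity when one factor is the trivial module. We write $J=J(\mu)$.

\begin{proposition}
$\displaystyle dJ(x)=\sfh\sum_{\alpha\in\Sigma_+}\frac{d\alpha}{\alpha}
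\Bigl(\Delta(\cK_\alpha)J(x)-J(x)\bigl(\cK_\alpha^{(1)}+\cK_\alpha^{(2)}\bigr)\Bigr)$.
\end{proposition}

\begin{pf}
Along a smooth path $x(p)$ in $\cC$, apply Proposition \ref{ss:iso} with
\[
\omega=\sum_{\alpha\in\Sigma_+}\frac{\alpha(x')}{\alpha(x)}\Delta(\cK_\alpha)
\aand
\omega_0=\sum_{\alpha\in\Sigma_+}\frac{\alpha(x')}{\alpha(x)}
\bigl(\cK_\alpha^{(1)}+\cK_\alpha^{(2)}\bigr).
\]
Its hypotheses hold because $\Omega$ commutes with $\g$, because $\cK_\alpha$
has weight zero, and by \eqref{eq:DK}.
\end{pf}

\subsection{The twist equation}\label{ss:twist}

\begin{proposition}
$J_{1,23}\,J_{23}=\Phi\,J_{12,3}\,J_{12}$.
\end{proposition}

\begin{pf}
Set $D(y)=y\mu^{(1)}+(y-1)\mu^{(3)}$,
$A=\Omega^{12}+\Omega^{13}+\Omega^{23}$ and
$A_0=\Omega_0^{12}+\Omega_0^{13}+\Omega_0^{23}$. For $0<y<1$, one has
$A-A_0=[D,Y]$ with
\[
Y=\sum_{\alpha\in\Sigma}\frac1{\alpha(\mu)}
\Bigl(\frac{\Omega_\alpha^{12}}{y}+\Omega_\alpha^{13}
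+\frac{\Omega_\alpha^{23}}{1-y}\Bigr).
\]
Proposition \ref{ss:iso} applies with
$\omega=\Omega^{12}/y+\Omega^{23}/(y-1)$ and
$\omega_0=\Omega_0^{12}/y+\Omega_0^{23}/(y-1)$. It shows that
\[
G(y)=\Xi(D(y);A,A_0)\;y^{\sfh\Omega_0^{12}}(1-y)^{\sfh\Omega_0^{23}}
\]
is a solution of \eqref{eq:KZ}.

To find its behaviour at $y=0$, apply (R1) with the intermediate term
$A_1=\Omega^{12}+\Omega_0^{13}+\Omega_0^{23}$. The family $(D(y);A,A_1)$ is
admissible on $[0,1/2]$, since $A-A_1$ contains no $\Omega^{12}_\alpha$. At
$y=0$, (R4) allows us to subtract $\Omega^{12}$ from $A$ and $A_1$, and to
replace $D(0)=-\mu^{(3)}$ by $\mu^{(1)}+\mu^{(2)}$. Therefore
\[
\Xi(D(y);A,A_1)=J_{12,3}+O(y^{3/8}).
\]
For the other factor, (R4) and (R2) give
\[
\Xi(D(y);A_1,A_0)=\Xi(y\mu^{(1)};\Omega^{12},\Omega_0^{12})
=y^{\sfh\Omega^{12}}J_{12}\,y^{-\sfh\Omega_0^{12}}.
\]
Since $J_{12,3}$ commutes with $\Omega^{12}$ and $\sfh$ is small,
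$y^{-\sfh\Omega^{12}}G(y)$ tends to $J_{12,3}J_{12}$ as $y\to0$. That is,
$G=G_0\,J_{12,3}J_{12}$. The same argument at $y=1$, with the intermediate term
$\Omega^{23}+\Omega_0^{12}+\Omega_0^{13}$, gives $G=G_1\,J_{1,23}J_{23}$.
\end{pf}

\subsection{Factorisation at a wall}\label{ss:fact}

Regard $\s_i$ as a Kac--Moody algebra, with the form restricted from $\g$. Let
$J_i(w)$ be its twist at the point $wh_i/2$, and $J_i=J_i(1)$. These act on
tensor products of $\g$--modules by restriction.

\begin{proposition}
There is an invertible $Q_i\in\cU_2\fml$, commuting with $\Delta(\s_i)$, such
that
\[
J=\Delta(\Psi_i)\cdot Q_i\cdot J_i\cdot(\Psi_i\ten\Psi_i)^{-1}.
\]
\end{proposition}

\begin{pf}
Set $D(w)=\mu_i(w)^{(1)}$ and
$\Omega_{[i]}=\Omega_0+\Omega_{\alpha_i}+\Omega_{-\alpha_i}$. The latter is the
sum of the Casimir tensor of $\s_i$ and an element of
$\ker\alpha_i\ten\ker\alpha_i$. By (R1) and (R4), for $0<w\leq r_i$,
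\[
J(\mu_i(w))=Q(w)\,J_i(w),
\qquad\text{where}\qquad Q(w)=\Xi(D(w);\Omega,\Omega_{[i]}).
\]
The family defining $Q(w)$ is admissible on $[0,r_i]$, because no root other
than $\pm\alpha_i$ vanishes there. Hence $Q(w)=Q_i+O(w^{3/8})$, with
$Q_i=Q(0)$. Since $D(0)$, $\Omega$ and $\Omega_{[i]}$ commute with
$\Delta(\s_i)$, so does $Q_i$ by (R3).

By Proposition \ref{ss:J} for $\s_i$, one has
$J_i(w)=w^{\sfh\Delta(\cK_i)}J_i\,w^{-\sfh(\cK_i^{(1)}+\cK_i^{(2)})}$. By the
same proposition for $\g$, the operator
\[
\Delta(\Psi_i(w))^{-1}\,J(\mu_i(w))\,\bigl(\Psi_i(w)\ten\Psi_i(w)\bigr)
\]
is independent of $w$. Since $H_i(w)=1+O(w)$ and $\sfh$ is small, it tends to
$Q_iJ_i$ as $w\to0$. Now take $w=r_i$.
\end{pf}

\section{The case of rank one}\label{s:rank1}

In this section $\g=\s_i$, and we drop the index from
$e_i,f_i,h_i,K_i,\ts_i,T_i,\s_i$ and $J_i$. Let $N=\IC v_+\oplus\IC v_-$ be the
vector representation, with $v_-=fv_+$. Letting $E,F$ act as $e,f$ makes
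$N\fml$ into a $U_\hbar\s$--module $\cN$.

\subsection{The twist on $N\ten N$}\label{ss:NN}

Set $b_1=v_+\ten v_-$ and $b_2=v_-\ten v_+$.

\begin{lemma}
$J^{-1}(b_1+b_2)$ is proportional to $b_1+q_ib_2$, and $J^{-1}(b_1-b_2)$ is
proportional to $b_1-q_i^{-1}b_2$.
\end{lemma}

\begin{pf}
On the span of $b_1,b_2$, the operator $\Omega_0$ is a scalar, which we remove
by (R4). Set $\kappa=\sfh d_i$ and $\sigma=\operatorname{diag}(1,-1)$. Then
$J^{-1}=\lim e^{-z\sigma/2}U(z)$, where $U$ is the solution, normalised at $0$
as in \ref{ss:Xi}, of
\begin{equation}\label{eq:kummer}
\frac{du}{dz}=\begin{pmatrix}1/2&\kappa/z\\ \kappa/z&-1/2\end{pmatrix}u.
\end{equation}
For small $\kappa>0$, the function
\[
u(z)=z^\kappa\int_0^1e^{z(s-1/2)}s^\kappa(1-s)^\kappa
\Bigl(\frac{b_1}{1-s}+\frac{b_2}{s}\Bigr)ds
\]
solves \eqref{eq:kummer}, because
$\int_0^1d\bigl(e^{zs}s^\kappa(1-s)^\kappa\bigr)=0$. Its behaviour at $z=0$
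shows that it is a non--zero multiple of $U(z)(b_1+b_2)$. Kummer's integral
satisfies \cite[\S13.7]{DLMF}
\[
\int_0^1e^{zs}s^{\kappa-1}(1-s)^\kappa\,ds\sim\Gamma(\kappa)(-z)^{-\kappa}
\qquad\text{as }z\to\pm\iota\infty.
\]
Hence $e^{-z\sigma/2}u(z)$ tends to
$\Gamma(\kappa)(b_1+e^{\pi\iota\kappa}b_2)$. Since $e^{\pi\iota\kappa}=q_i$,
this proves the first claim for $\kappa>0$, and so for all small $\kappa$ by
analyticity. Conjugating \eqref{eq:kummer} by $\sigma$ replaces $\kappa$ by
$-\kappa$, and gives the second claim.
\end{pf}

By \eqref{eq:coprod}, the vector $b_1-q_i^{-1}b_2$ spans the trivial submodule
of $\cN\ten\cN$. The complementary submodule is spanned by $b_1+q_ib_2$ and
$v_\pm\ten v_\pm$. Let $\cup:\IC\to N\ten N$ and $\cap:N\ten N\to\IC$ be
non--zero $\s$--linear maps. The lemma therefore says that
\begin{equation}\label{eq:cupcap}
J^{-1}\circ\cup\quad\text{and}\quad\cap\circ J
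\quad\text{are $U_\hbar\s$--linear.}
\end{equation}

\subsection{The generators in rank one}\label{ss:EF}

\begin{proposition}
There are unique $E,F\in\cU_1\fml$ which act on $N$ as $e,f$, and satisfy
\begin{equation}\label{eq:EF}
J^{-1}\Delta(E)J=E\ten K+1\ten E,\qquad
J^{-1}\Delta(F)J=F\ten1+K^{-1}\ten F.
\end{equation}
They are equal to $e,f$ mod $\hbar$, and satisfy the relations of $U_\hbar\s$.
\end{proposition}

\begin{pf}
The identities \eqref{eq:EF} determine each of $E,F$ on the tensor powers of
$N$, and every irreducible module is a summand of one of these. This proves
uniqueness.

Define $J^{(n)}$ on $N^{\ten n}\fml$ by $J^{(0)}=1$ and
$J^{(n+1)}=J_{N^{\ten n},N}\,(J^{(n)}\ten1)$. Since $\Phi$ is $\s$--linear,
Proposition \ref{ss:twist} and induction on $n$ give
\begin{equation}\label{eq:amn}
J_{N^{\ten m},N^{\ten n}}\,(J^{(m)}\ten J^{(n)})=\Phi_{m,n}\,J^{(m+n)}
\end{equation}
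for some $\s$--linear automorphism $\Phi_{m,n}$.

Let $\cA(m,n)$ be the set of $\IC\fml$--linear maps
$\phi:\cN^{\ten m}\to\cN^{\ten n}$ such that $J^{(n)}\phi\,(J^{(m)})^{-1}$ is
$\s$--linear. It is a free $\IC\fml$--module of finite rank, with reduction
$\Hom_\s(N^{\ten m},N^{\ten n})$. These sets are closed under composition and,
by \eqref{eq:amn} and the naturality of $J$, under tensor product. They contain
the two maps \eqref{eq:cupcap}.

By the first fundamental theorem of invariant theory for $SL_2$ \cite{We},
$\Hom_\s(N^{\ten m},N^{\ten n})$ is spanned by compositions of tensor products
of $\cup$, $\cap$ and identities. By Nakayama's lemma, $\cA(m,n)$ is spanned by
the same expressions in the maps \eqref{eq:cupcap}. All its elements are
therefore $U_\hbar\s$--linear.

Now transport the action of $U_\hbar\s$ on $\cN^{\ten n}$ to $N^{\ten n}\fml$
by $J^{(n)}$. We have shown that the resulting operators $E,F$ commute with all
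$\s$--linear maps between tensor powers of $N$. They therefore extend to direct
sums and summands, and define elements of $\cU_1\fml$. These satisfy the
relations of $U_\hbar\s$, and reduce to $e,f$. Since they commute with
$\Phi_{m,n}$, \eqref{eq:amn} gives \eqref{eq:EF} on $N^{\ten m}\ten N^{\ten n}$,
and hence in general.
\end{pf}

\subsection{The quantum Weyl group operator}\label{ss:T}

\begin{proposition}
The quantum Weyl group operator of $E,F$ is $T=\ts\,q_i^{ef}$.
\end{proposition}

\begin{pf}
By (R3) and (R4),
\[
(\ts\ten\ts)\,J\,(\ts\ten\ts)^{-1}=\Xi(-h^{(1)}/2;\Omega,\Omega_0)
=\Xi(h^{(2)}/2;\Omega,\Omega_0)=J_{21}.
\]
Conjugate the second identity in \eqref{eq:EF} by $\ts\ten\ts$ and by the flip.
This shows that $-\ts F\ts^{\,-1}$ satisfies the first one. Since it acts on
$N$ as $e$, it is equal to $E$.

Let $\eta$ be a highest weight vector of the irreducible module of dimension
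$m+1$, and set $\eta_j=F^{[j]}\eta$ for $0\leq j\leq m$. These vectors form a
basis, and $E^{[j]}\eta_m=\eta_{m-j}$. Write $\ts\eta_0=(-1)^mc\,\eta_m$, where
$c=1$ mod $\hbar$. From $\ts F=-E\ts$ we get
$\ts\eta_j=(-1)^{m-j}c\,\eta_{m-j}$. Since $\ts^{\,2}=(-1)^m$, it follows that
$c^2=1$, and so $c=1$. Finally, $ef$ acts on the weight space of $\eta_j$ by
$(j+1)(m-j)$. The result follows by comparing with (Q2).
\end{pf}

\section{Proof of the monodromy theorem}\label{s:proof}

\subsection{}\label{ss:main}

We return to an arbitrary $\g$. The following result contains Theorem
\ref{ss:intro-thm}.

\begin{theorem}
There is a canonical homomorphism $\Uhg\to\cU_1\fml$, which is the identity on
$\h$ and reduces modulo $\hbar$ to the action of $U\g$. It depends only on the
data $\mu,\mathbf a$ which define the monodromy. The corresponding functor
$\bfH:\cD\to\cQ$ has the following properties.
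\begin{enumerate}
\item For $V\in\Oint$, the quantum Weyl group operator $T_i$ acts on
$\bfH(V\fml)$ as the monodromy operator $\sfM_i$.
\item $\bfH$ is an equivalence, and every quantum deformation of $V$ is
isomorphic to $\bfH(V\fml)$.
\item The twist $J$ makes $\bfH$ an equivalence of braided tensor categories.
\end{enumerate}
\end{theorem}

The homomorphism is constructed in \ref{ss:prim}--\ref{ss:gens}, and (1)--(3)
are proved in \ref{ss:pf12}--\ref{ss:pf3}.

\subsection{Primitive endomorphisms}\label{ss:prim}

\begin{lemma}
Let $Z\in\cU_1$ be of weight $\gamma$, and such that
$\Delta(Z)=Z\ten1+1\ten Z$. Then $Z=0$ in each of the following cases.
\begin{enumerate}
\item $\gamma\notin\Sigma\cup\{0\}$.
\item $\gamma=0$, and $Zv_\lambda=0$ for all $\lambda$.
\end{enumerate}
\end{lemma}

\begin{pf}
By \ref{ss:natural}, $[\Omega,Z\ten1+1\ten Z]=0$. We decompose this identity
under $\h\oplus\h$.

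(1) Since $\gamma$ is neither zero nor a root, the component of weight
$(\gamma,0)$ is $[\Omega_0,Z\ten1]=Z\ten t_\gamma$. Dominant integral weights
span $\h^*$, so $t_\gamma$ acts non--trivially on some $L(\nu)$. Hence $Z=0$.

(2) The component of weight $(\alpha_i,-\alpha_i)$ gives
$[Z,e_i]\ten f_i+e_i\ten[Z,f_i]=0$. Thus $[Z,f_i]=c_if_i$ for a scalar $c_i$.
If $\lambda(h_i)=1$, then
$f_iv_\lambda\ten v_\lambda-v_\lambda\ten f_iv_\lambda$ is a highest weight
vector on which $Z$ acts by $c_i$, so $c_i=0$. Therefore $Z$ commutes with all
the $f_i$, and vanishes on every $L(\lambda)$.
\end{pf}

\subsection{The Chevalley generators}\label{ss:gens}

The elements $E,F$ given by Proposition \ref{ss:EF} for $\s_i$ act on
$\g$--modules by restriction. They commute with $\ker\alpha_i$, which acts by
$\s_i$--linear maps, and therefore have weights $\pm\alpha_i$. Set
$c_i=\sfh d_i(\pi\iota+\log r_i-a_i)$, and define
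\begin{equation}\label{eq:gens}
E_i=e^{c_i}\,\Psi_iE\,\Psi_i^{-1}\aand F_i=e^{-c_i}\,\Psi_iF\,\Psi_i^{-1}.
\end{equation}
These elements of $\cU_1\fml$ reduce to $e_i,f_i$ modulo $\hbar$.

\begin{proposition}
The elements \eqref{eq:gens} satisfy the relations of $\Uhg$, and
$J^{-1}\Delta(X)J=\Delta_\hbar(X)$ in $\cU_2\fml$ for every $X\in\Uhg$.
\end{proposition}

\begin{pf}
The relations involving a single index hold by Proposition \ref{ss:EF}, since
$\Psi_i$ has weight zero. The element $Q_i$ of Proposition \ref{ss:fact} is
$\s_i$--linear, so it commutes with $\Delta(E)$ and $\Delta(F)$. That
proposition and \eqref{eq:EF} therefore give, for every $i$,
\[
J^{-1}\Delta(E_i)J=E_i\ten K_i+1\ten E_i,\qquad
J^{-1}\Delta(F_i)J=F_i\ten1+K_i^{-1}\ten F_i.
\]

Let $i\neq j$, and let $Z\in\cU_1\fml$ be $[E_i,F_j]$ or one of the two Serre
elements. Its weight is $\alpha_i-\alpha_j$ or $\pm s_i(\alpha_j-\alpha_i)$,
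which is neither zero nor a root. By (Q1),
\[
J^{-1}\Delta(Z)J=Z\ten K'+K''\ten Z.
\]
Since $J,K',K''$ are equal to $1$ mod $\hbar$, the first non--zero coefficient
of $Z$, if there were one, would be primitive. By Lemma \ref{ss:prim}\,(1),
$Z=0$.
\end{pf}

This defines the homomorphism $\Uhg\to\cU_1\fml$. The module $L(\lambda)\fml$
lies in $\cQ$ by consideration of its weights. The same therefore holds for
$V\fml$ for any $V\in\Oint$, and so for any object of $\cD$ by Lemma
\ref{ss:def}. This defines $\bfH$.

\subsection{Proof of Theorem \ref{ss:main} (1) and (2)}\label{ss:pf12}

The pair $E_i,F_i$ is conjugate to $E,F$ by $e^{c_ih_i/2}\Psi_i$. By
Proposition \ref{ss:T} and Lemma \ref{ss:wall},
\[
T_i=\Psi_i\,\ts_i\,q_i^{e_if_i}\,\Psi_i^{-1}\,e^{-c_ih_i}
=\ts_i\,P_i\exp\bigl(\sfh(\pi\iota+\log r_i)t_i-c_ih_i\bigr)=\sfM_i.
\]
This proves (1).

By Lemma \ref{ss:def}, any $\cV\in\cQ$ is isomorphic to $\bfH(V\fml)$, where
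$V=\cV/\hbar\cV$. The functor $\bfH$ is clearly faithful. Let
$\phi:V\fml\to V'\fml$ be $\Uhg$--linear. Its constant term $\phi_0$ is
$\g$--linear, and therefore $\Uhg$--linear. Hence $(\phi-\phi_0)/\hbar$ is
$\Uhg$--linear too. By induction, all coefficients of $\phi$ are $\g$--linear,
so $\bfH$ is full. This proves (2), and with it Theorem \ref{ss:intro-thm}.
\qed

\subsection{Proof of Theorem \ref{ss:main} (3)}\label{ss:pf3}

By Proposition \ref{ss:gens}, $J$ is a natural isomorphism
$\bfH(\cV)\ten\bfH(\cV')\to\bfH(\cV\ten\cV')$. By Proposition \ref{ss:twist},
it is a tensor structure. It carries the braiding of $\cD$ to the one given by
$R=J_{21}^{-1}e^{\hbar\Omega/2}J$, so we must show that $R=\bfR$ in
$\cU_2\fml$.

Since $R$ defines a braiding, and $J$ fixes $v_\lambda\ten v_\nu$, it has all
the properties listed in (Q3). Suppose that $R\neq\bfR$, and let $X\in\cU_2$ be
the first non--zero coefficient of $R-\bfR$. Then $X$ commutes with
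$\Delta(\g)$, satisfies $X_{12,3}=X_{13}+X_{23}$, and kills every
$v_\lambda\ten v_\nu$.

Fix $\nu$. For $v\in V$, let $X_\beta(v)$ be the component of $X(v\ten v_\nu)$
in $V\ten L(\nu)_{\nu-\beta}$. We claim that $X_\beta=0$, by induction on the
height of $\beta$. First, $X_0(v)=Zv\ten v_\nu$ for some $Z\in\cU_1$ as in
Lemma \ref{ss:prim}\,(2), so $X_0=0$. For $\beta\neq0$, the fact that $X$
commutes with $\Delta(e_i)$ gives
\[
(1\ten e_i)X_\beta(v)
=X_{\beta-\alpha_i}(e_iv)-(e_i\ten1)X_{\beta-\alpha_i}(v)=0
\]
for all $i$. Since $L(\nu)$ is irreducible, $X_\beta(v)=0$.

Thus $X$ vanishes on $V\ten v_\nu$, which generates the $\g$--module
$V\ten L(\nu)$. Hence $X=0$, a contradiction. \qed

\section{Braided Coxeter categories}\label{s:cox}

In this section, we show that the functors $\bfH$ are compatible with
restriction to subdiagrams. As in \cite[\S2.4]{ATL}, we assume that $\g$ is
\emph{diagrammatic}. In particular, each $B\subseteq\bfI$ determines a
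Kac--Moody subalgebra $\g_B$ with simple roots $\{\alpha_j\}_{j\in B}$, on
which the form is non--degenerate, and $\g_{B'}\subseteq\g_B$ if
$B'\subseteq B$.

Let $\bfH_B:\cD_B\to\cQ_B$ and $J_B$ be given by Theorem \ref{ss:main} for
$\g_B$. We take $a_j=\pi\iota/2$, and a base point $\mu_B$ with
$\alpha_j(\mu_B)=1$ for all $j\in B$.

\subsection{De Concini--Procesi solutions}\label{ss:dcp}

Identify $B$ with a subdiagram of the Dynkin diagram. A \emph{maximal nested
set} on $B$ is a maximal collection of non--empty connected subdiagrams, any
two of which are either nested, or disjoint and not joined by an edge. Let
$\Mns(B)$ be the set of these. For $B'\subseteq B$, the set $\Mns(B,B')$ is
obtained by taking the elements of $\Mns(B)$ which contain the components of
$B'$, and deleting all proper subdiagrams of these components. If
$\cF\in\Mns(B,B')$ and $\cF'\in\Mns(B')$, then $\cF\cup\cF'\in\Mns(B)$.

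Let $\cF\in\Mns(B)$. For $C\in\cF$, set $x_C=\sum_{j\in C}\alpha_j$, and define
coordinates $y_C$ by $x_C=\prod_{C\subseteq C'\in\cF}y_{C'}$. Let $\cK_C^\cF$
be the sum of the $\cK_\alpha$ such that $C$ is the smallest element of $\cF$
containing the support of $\alpha$. These operators commute with each other.

On each weight space, the Casimir connection of $\g_B$ is flat \cite{FMTV} and
has poles on finitely many hyperplanes. We use two results of De Concini and
Procesi on such connections (\cite[\S3]{DCP}, see also \cite[\S1]{TL2}).
\begin{itemize}
\item[(D1)] There is a unique fundamental solution on the chamber of the form
$\Psi_\cF=H_\cF\prod_{C\in\cF}x_C^{\sfh\cK_C^\cF}$, where $H_\cF$ is
holomorphic in the $y_C$ near $y=0$, and $H_\cF(0)=1$.
\item[(D2)] If $\cF\in\Mns(B,B')$ and $\cF',\cG'\in\Mns(B')$, then
$\Psi_{\cF\cup\cG'}^{-1}\Psi_{\cF\cup\cF'}=\Psi_{\cG'}^{-1}\Psi_{\cF'}$.
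\end{itemize}

\begin{lemma}
If $\{i\}\in\cF\in\Mns(B)$, then $\Psi_\cF(\mu_B)=\Psi_iX$, where $\Psi_i$ is
defined as in \ref{ss:wall} for $\g_B$, and $X$ commutes with $\s_i$.
\end{lemma}

\begin{pf}
Let $\xi$ range over the wall $\{\alpha_i=0,\ \alpha_j>0\text{ for }j\neq i\}$,
and set
\[
X(\xi)=\lim_{w\to0}w^{-\sfh\cK_i}\,\Psi_\cF(\xi+wh_i/2).
\]
By \ref{ss:wall}, this limit exists, and $X=X(\mu_B-h_i/2)$.

The sum of the $\cK_\alpha$ over an $\alpha_i$--string in
$\Sigma_+\setminus\{\alpha_i\}$ commutes with $\s_i$, since it is the image of
an $\s_i$--invariant tensor under multiplication. The roots of a string agree
on the wall. Hence the restriction $\omega$ to the wall of
$\sum_{\alpha\neq\alpha_i}\cK_\alpha\,d\log\alpha$ commutes with $\s_i$, and the
Casimir equation gives $dX(\xi)=\sfh\,\omega X(\xi)$. It follows that
$X(\xi)^{-1}sX(\xi)$ is independent of $\xi$ for every $s\in\s_i$.

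The residue of the Casimir equation along the wall shows that the restriction
of $H_\cF$ to it commutes with $\cK_i$. By (D1), near $y=0$,
\[
X(\xi)=H_\cF(\xi)\prod_{C\neq\{i\}}x_C(\xi)^{\sfh\cK_C^\cF}.
\]
Since $\{i\}\in\cF$, each $\cK_C^\cF$ with $C\neq\{i\}$ is a sum over
$\alpha_i$--strings, and so commutes with $\s_i$. Set $y_C=\epsilon$ for all
$C\neq\{i\}$. Then $H_\cF(\xi)=1+O(\epsilon)$, so $X(\xi)^{-1}sX(\xi)$ tends to
$s$ as $\epsilon\to0$.
\end{pf}

\subsection{The two structures}\label{ss:structures}

The braided Coxeter categories we consider have trivial vertical joins. Such a
category consists of braided tensor categories indexed by $B\subseteq\bfI$,
tensor restriction functors indexed by $\cF\in\Mns(B,B')$, isomorphisms
$\Upsilon_{\cG\cF}$ between these functors, and automorphisms $S_i$ of the
restriction from $\{i\}$ to $\emptyset$. We refer to \cite[\S14.1]{ATL} for the
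axioms, whose form we shall not need. An equivalence consists of braided tensor
equivalences, and of tensor isomorphisms which make them commute with the
restriction functors. These isomorphisms must be compatible with unions of
nested sets, with the $\Upsilon_{\cG\cF}$, and with the $S_i$
\cite[\S14.2]{ATL}.

The quantum structure is given by the categories $\cQ_B$, ordinary restriction,
$\Upsilon_{\cG\cF}=1$, and $S_i=q_i^{h_i^2/4}\,T_i$. Its axioms amount to the
braid relations and the coproduct formula for the $T_i$
\cite[\S\S5.3, 39.4]{Lu}.

The KZ--Casimir structure \cite[\S\S13, 16]{ATL} is given by the categories
$\cD_B$ and the following data. For $\cF\in\Mns(B)$, the element
\[
J_\cF=\Delta(\Psi_\cF(x))^{-1}\,J_B(x)\,\bigl(\Psi_\cF(x)\ten\Psi_\cF(x)\bigr)
\]
is independent of $x$ by Proposition \ref{ss:J}. For $\cF,\cG\in\Mns(B,B')$,
choose $\cF'\in\Mns(B')$ and set
\[
J_\cF=J_{\cF\cup\cF'}\,J_{\cF'}^{-1},\qquad
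\Upsilon_{\cG\cF}=\Psi_{\cG\cup\cF'}^{-1}\Psi_{\cF\cup\cF'},\qquad
S_i^\nabla=\ts_i\,q_i^{(e_if_i+f_ie_i+h_i^2/2)/2}.
\]
The functor indexed by $\cF$ is restriction, with tensor structure $J_\cF$.

\subsection{The equivalence}\label{ss:cox-thm}

\begin{theorem}
The elements $J_\cF$ and $\Upsilon_{\cG\cF}$ are independent of $\cF'$, and
commute with $\g_{B'}$. Together with the $S_i^\nabla$, they define a braided
Coxeter category. The functors $\bfH_B$ extend canonically to an equivalence
between this category and the quantum one.
\end{theorem}

\begin{pf}
For $\cF\in\Mns(B,B')$, set
\[
u_\cF=\Psi_{\cF\cup\cF'}(\mu_B)\cdot\Psi_{\cF'}(\mu_{B'})^{-1}.
\]
By (D2), this is independent of $\cF'\in\Mns(B')$. It follows that
$u_{\cF\cup\cF''}=u_\cF\,u_{\cF''}$ for $\cF''\in\Mns(B',B'')$, and that
$u_\cF=1$ if $B'=B$.

Given $i\in B'$, choose $\cF'$ containing $\{i\}$. By Lemma \ref{ss:dcp}, we may
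replace $\Psi_i$ in \eqref{eq:gens} by $\Psi_{\cF\cup\cF'}(\mu_B)$ in the case
of $\g_B$, and by $\Psi_{\cF'}(\mu_{B'})$ in the case of $\g_{B'}$. Hence
$u_\cF$ intertwines the two actions of $E_i$ and $F_i$. Since $i$ is arbitrary
and $u_\cF$ has weight zero,
\[
u_\cF:\bfH_{B'}(\cV)\longrightarrow\bfH_B(\cV)
\]
is an isomorphism of $U_\hbar\g_{B'}$--modules for every $\cV\in\cD_B$.

It follows that
\begin{equation}\label{eq:transport}
u_\cG^{-1}u_\cF\aand
\Delta(u_\cF)^{-1}J_B\,(u_\cF\ten u_\cF)\,J_{B'}^{-1}
\end{equation}
are $U_\hbar\g_{B'}$--linear automorphisms of $\bfH_{B'}(\cV)$ and
$\bfH_{B'}(\cV\ten\cV')$ respectively. Since $\bfH_{B'}$ is full, they are
$\g_{B'}$--linear. They therefore commute with $\Psi_{\cF'}(\mu_{B'})$ and
$\Delta(\Psi_{\cF'}(\mu_{B'}))$ respectively. By definition, $\Upsilon_{\cG\cF}$
and $J_\cF$ are their conjugates by the inverses of these elements. Hence
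$\Upsilon_{\cG\cF}$ and $J_\cF$ are equal to the two operators
\eqref{eq:transport}. This proves the first assertion. It also says that
$u_\cF$ is an isomorphism of tensor functors, compatible with the
$\Upsilon_{\cG\cF}$.

Finally, let $B=\{i\}$ and $B'=\emptyset$. Then $u_\cF=1$ and
$P_i=q_i^{f_ie_i}$. By Theorem \ref{ss:main}\,(1),
$T_i=\ts_i\,q_i^{f_ie_i+h_i/2}$, that is $S_i=S_i^\nabla$.

The KZ--Casimir data are therefore obtained by transporting the quantum
structure along the braided tensor equivalences $\bfH_B$ and the isomorphisms
$u_\cF$. In particular, they satisfy the same axioms, and $(\bfH_B,u_\cF^{-1})$
is the required equivalence.
\end{pf}

\end{document}
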